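\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\BC}{\mathbf C}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\CElg}{\mathbf{CElg}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inl}{\operatorname{\mathsf{inl}}}
\newcommand{\inr}{\operatorname{\mathsf{inr}}}
\newcommand{\out}{\operatorname{\mathsf{out}}}
\newcommand{\coit}{\operatorname{\mathsf{coit}}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\chk}{\mathsf{check}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\kc}{\mathbin{\diamond}}
\newcommand{\ov}{\overline}
\newcommand{\fr}[2]{#1\langle #2\rangle}
\newcommand{\step}{\rightsquigarrow}

\title{Unguarded Recursion on Resumptions with Equations}
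\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goncharov, Rauch, Schr\"oder and Jakob showed that a complete Elgot monad can be freely extended by a functor of operations, provided that certain final coalgebras exist. We generalize their theorem to parametrized complete Elgot monads and prove its converse: over any category with finite coproducts, the free object exists if and only if the final coalgebras do. We then allow the new operations to satisfy laws such as idempotence, by passing from functors to pointed functors. For ranked pointed functors on sets we obtain a dichotomy. If the idempotent operations can be read as projections, then the free extension of every ranked complete Elgot monad is conservative. Otherwise, some consistent complete Elgot monad has only the trivial extension. In particular, there is a consistent $\omega$-continuous monad whose coproduct with nondeterminism, or with probabilistic choice, is trivial in the category of complete Elgot monads.
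\end{abstract}
\maketitle

\section{Introduction}

When computational effects are modelled by monads~\cite{Mog91}, the basic way to combine two effects is to form their coproduct~\cite{HPP06}. On sets this is safe: whenever two consistent monads have a coproduct, both embed into it~\cite{ABLM12}. To interpret unrestricted loops one uses \emph{complete Elgot monads}, which choose a solution $f^\dagger:X\to TY$ for every recursive definition $f:X\to T(Y+X)$, subject to the usual laws of iteration. A combination of such monads has to respect these choices.

Goncharov, Rauch, Schr\"oder and Jakob~\cite{GRSJ18} treat the case where one of the two effects is free. They show that if $T$ is a complete Elgot monad, $\Sigma$ is a functor, and the final coalgebras
\[
 T_\Sigma X=\nu\gamma.\,T(X+\Sigma\gamma)
\]
exist, then the \emph{coinductive resumption monad} $T_\Sigma$ is the complete Elgot monad that freely extends $T$ by $\Sigma$. Later work has carried Elgotness over to parametrized monads~\cite{GSRP19}, and the universal property over to guarded Elgot monads~\cite{LG19}. The universal property still has two restrictions. It presupposes the final coalgebras, and the added operations must form a functor. A functor can express the law $x\oplus y=y\oplus x$, but not the law $x\oplus x=x$.

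Our first main result (Theorem~\ref{thm:univ}) replaces $T(-+\Sigma Z)$ by an arbitrary family $M_Z$ of complete Elgot monads, functorial in $Z$. It says that
\begin{quote}
\emph{the free complete Elgot monad on $M$ exists if and only if all final coalgebras $\nu\gamma.\,M_\gamma X$ exist, and it is then given by them.}
\end{quote}
This contains the main theorems of~\cite{GRSJ18} and shows that their existence hypothesis is necessary.

The additional generality lets us deal with equations. We consider \emph{flat} equations, in which each side is a variable or a single operation applied to variables. Categorically, $\Sigma$ becomes a pointed functor. By analogy with plain monads, one would expect that every consistent flat theory can be added conservatively, and more generally that consistent complete Elgot monads embed into their coproduct. Both expectations are false. Our second main result (Theorem~\ref{thm:dich}) gives the exact boundary, for operations of arbitrary arity:
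\begin{quote}
\emph{a flat theory can be added conservatively to every ranked complete Elgot monad on sets if and only if its idempotent operations can be interpreted as projections.}
\end{quote}
When the condition holds, iteration forces no new identifications between well-founded terms. When it fails, some consistent monad collapses completely.

Sections~\ref{sec:ex1} and~\ref{sec:ex2} illustrate the two cases, and Section~\ref{sec:prelim} fixes notation. We construct iteration in Section~\ref{sec:iter} and prove the universal property and its converse in Section~\ref{sec:univ}. Sections~\ref{sec:eq} and~\ref{sec:collapse} prove the two halves of the dichotomy. Related work and open problems follow in Sections~\ref{sec:related} and~\ref{sec:concl}.

\section{Example: Equality Checks}\label{sec:ex1}

Let $\chk(x,y;u)$ be an operation that reports a discrepancy between the processes $x$ and $y$, if there is one, and then continues as $u$. Its only law is
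\[
 \chk(x,x;u)=u.
\]
One might try to obtain the free extension by deleting trivial checks from resumption trees. This is not enough. The tree that solves $z=\chk(z,u;u)$, with $u$ a variable, contains no trivial check. However, $z=\chk(z,z;u)$ has the solution $u$, and the laws of iteration allow us to replace a recursive call by the solution (Lemma~\ref{lem:freeze}). So the first definition must have the solution $u$ as well.

The law also interferes with guardedness. If $\vee$ is an operation of the base monad $T$, then $z=u\vee\chk(x,y;z)$ is guarded, but identifying $x$ with $y$ turns it into $z=u\vee z$. Thus even renaming variables involves the iteration of $T$. By Theorem~\ref{thm:nested}, the free extension is the nested final coalgebra
\[
 \nu\gamma.\,\nu\delta.\;T\bigl(X+\{(x,y)\in\gamma\times\gamma\mid x\ne y\}\times\delta\bigr).
\]
The inner coalgebra is functorial in $\gamma$ because the iteration of $T$ can erase infinitely many checks at once.

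\section{Example: Adding Choice}\label{sec:ex2}

Consider a binary operation and the laws
\begin{equation}\label{eq:choice}
 x\oplus y=y\oplus x,\qquad x\oplus x=x,
\end{equation}
which hold for nondeterministic choice and for a fair coin toss. The first law alone can be added conservatively to every ranked complete Elgot monad, by~\cite{GRSJ18}. The same holds for the second law alone, by Theorem~\ref{thm:dich}.

No projection satisfies both laws. In Section~\ref{sec:collapse} we define a monad $D$ of continuous operations on a finite poset, with iteration by least fixed points, such that every complete Elgot monad that receives a morphism from $D$ and has an operation satisfying~\eqref{eq:choice} is trivial. Hence no monad transformer can add such an operation to all complete Elgot monads while embedding the base monad and preserving its iteration.

\section{Preliminaries}\label{sec:prelim}

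Until the end of Section~\ref{sec:univ}, $\BC$ is a category with finite coproducts. We treat strength separately in Proposition~\ref{prop:strong}. We write $\eta$ for the unit of any monad, $g^*$ for Kleisli lifting, and
\[
 g\kc f=g^*f,\qquad r^\sharp=[\eta,r]^*:R(Y+X)\to RY\quad\text{for }r:X\to RY.
\]
Juxtaposition is composition in $\BC$ and binds more tightly than infix operators. The morphism from a coalgebra $c$ to the final coalgebra is $\coit c$.

\begin{defi}
A \emph{complete Elgot monad} is a monad $R$ with an operator sending $f:X\to R(Y+X)$ to $f^\dagger:X\to RY$ and satisfying
\begin{itemize}
\item \emph{fixpoint:} $f^\dagger=[\eta,f^\dagger]\kc f$;
\item \emph{naturality:} $k\kc f^\dagger=([(R\inl)k,\eta\inr]\kc f)^\dagger$ for $k:Y\to RY'$;
\item \emph{codiagonal:} $(R[\id,\inr]\,d)^\dagger=d^{\dagger\dagger}$ for $d:X\to R((Y+X)+X)$;
\item \emph{uniformity:} $fh=R(\id+h)f'$ implies $f^\dagger h=f'^\dagger$.
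\end{itemize}
With monad morphisms that preserve iteration, these form the category $\CElg(\BC)$.
\end{defi}

We use two consequences of the laws~\cite[Proposition 5.4, Lemma 8.6]{GRSJ18}. The first is the \emph{Beki\'c identity}. For $f:X\to R((Y+X)+Z)$ and $g:Z\to R((Y+X)+Z)$, the solution of the joint system $[f,g]$ in the variables $X+Z$ is
\[
 [\,h^\dagger,\ [\eta,h^\dagger]\kc g^\dagger\,],\qquad\text{where }h=[\eta,g^\dagger]\kc f.
\]
This eliminates $Z$ first. By uniformity, we may equally eliminate $X$ first. The second is the identity $g\kc f=[R(\inr\inr)f,(R\inl)g]^\dagger\inl$. It implies that a natural transformation between complete Elgot monads that preserves units and iteration is a morphism in $\CElg(\BC)$.

The next lemma says that some of the recursive calls in a definition may be replaced by the solution.

\begin{lem}\label{lem:freeze}
Let $d:X\to R((Y+X)+X)$ and $r=(R[\id,\inr]\,d)^\dagger$. Then
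\[
 r=\bigl([(R\inl)[\eta,r],\eta\inr]\kc d\bigr)^\dagger.
\]
\end{lem}
\begin{proof}
By codiagonal and fixpoint, $r=d^{\dagger\dagger}=[\eta,r]\kc d^\dagger$. Now apply naturality.
\end{proof}

An \emph{extension} of a complete Elgot monad $T$ by a functor $\Sigma$ consists of a morphism $\sigma:T\to R$ in $\CElg(\BC)$ and a natural transformation $\upsilon:\Sigma\to R$. An initial extension is called \emph{free}. The result that we generalize reads as follows.

\begin{thm}[{\cite[Theorems 7.1 and 8.3]{GRSJ18}}]\label{thm:old}
Suppose that final coalgebras $\out:T_\Sigma X\to T(X+\Sigma T_\Sigma X)$ exist. Let $T_\Sigma$ be the monad determined by
\[
 \out\eta=\eta\inl,\qquad \out k^*=[\out k,\eta\inr\Sigma k^*]^*\out.
\]
It has a unique complete Elgot structure for which $\ext=\out^{-1}T\inl:T\to T_\Sigma$ preserves iteration. Together with $\out^{-1}\eta\inr\Sigma\eta:\Sigma\to T_\Sigma$, this is the free extension of $T$ by $\Sigma$.
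\end{thm}

The case of a constant functor shows that $R(-+Z)$ is a complete Elgot monad whenever $R$ is. Its iteration is $f\mapsto((R\pi)f)^\dagger$, where $\pi:(Y+X)+Z\to(Y+Z)+X$ exchanges the last two summands.

\begin{defi}
A \emph{parametrized complete Elgot monad} is a functor $M:\BC\to\CElg(\BC)$, written $Z\mapsto M_Z$. For $m:V\to M_ZX$ and $h:Z\to Z'$ we put $h\cdot m=(M_h)_X\,m$.

A \emph{model} of $M$ is a complete Elgot monad $R$ with morphisms $\theta_Z:M_Z\to R(-+Z)$ in $\CElg(\BC)$, natural in $Z$. A morphism of models is a morphism in $\CElg(\BC)$ that commutes with the maps $\theta$.
\end{defi}

Thus $h\cdot(-)$ preserves $\eta$, $\kc$ and $\dagger$. We write $Mg:M_ZX\to M_ZY$ for the action of the monad $M_Z$ on $g:X\to Y$. The conditions on a model are
\begin{equation}\label{eq:model}
\begin{aligned}
 \theta\eta&=\eta\inl, & \theta(n\kc m)&=[\theta n,\eta\inr]\kc\theta m,\\
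 \theta m^\dagger&=((R\pi)\theta m)^\dagger, & \theta(h\cdot m)&=R(\id+h)\,\theta m.
\end{aligned}
\end{equation}

\begin{prop}\label{prop:special}
The models of $M_Z=T(-+\Sigma Z)$ are the extensions of $T$ by $\Sigma$.
\end{prop}
\begin{proof}
An extension gives $\theta=[\eta\inl,(R\inr)\upsilon]^*\sigma$. This is the composite of monad morphisms $T(-+\Sigma Z)\to R(-+\Sigma Z)\to R(-+Z)$. The first preserves iteration because $\sigma$ does, and the second by the naturality law.

Conversely, given a model, define $\sigma=\theta\,T\inl$ at $Z=0$ and $\upsilon=\theta\eta^T\inr$ at $X=0$. Then $\sigma$ preserves iteration, since $T\inl:T\to M_0$ does. Naturality of $\theta$ gives $\theta\,T\inl=(R\inl)\sigma$ and $\theta\eta^T\inr=(R\inr)\upsilon$ for all $X$ and $Z$. The identity of $M_ZX$ is the $M_Z$-Kleisli composite of $T\inl:M_ZX\to M_Z(X+\Sigma Z)$ and $\eta^T:X+\Sigma Z\to M_ZX$. Hence~\eqref{eq:model} gives $\theta=(\theta\eta^T)^*\sigma=[\eta\inl,(R\inr)\upsilon]^*\sigma$. The other round trip is immediate, and both constructions commute with morphisms.
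\end{proof}

\section{Iteration on Parametrized Resumptions}\label{sec:iter}

Fix a parametrized complete Elgot monad $M$. Suppose that final coalgebras
\[
 NX=\nu\gamma.\,M_\gamma X,\qquad \out:NX\to M_{NX}X
\]
exist, and abbreviate $\out f$ to $\ov f$. In this notation, $h:Z\to NX$ is a coalgebra morphism from $c:Z\to M_ZX$ iff $\ov h=h\cdot c$.

We recall two facts about parametrized monads~\cite{Uus03,GMR16}. For $c:Z\to M_ZX$ and $k:X\to NY$ there is exactly one $s:Z\to NY$ with
\begin{equation}\label{eq:corec}
 \ov s=\ov k\kc(s\cdot c).
\end{equation}
Moreover, $N$ is a monad, in which $\ov\eta=\eta$ and $k^*$ is the solution of~\eqref{eq:corec} for $c=\out$.

\begin{thm}\label{thm:iter}
For every $f:X\to N(Y+X)$ there is a unique $f^\dagger:X\to NY$ such that
\begin{equation}\label{eq:dagger}
 \ov{f^\dagger}=\bigl((f^\dagger)^\sharp\cdot\ov f\,\bigr)^\dagger.
\end{equation}
With this operator, $N$ is a complete Elgot monad. It is a model of $M$ via the maps $\iota:M_ZX\to N(X+Z)$ given by
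\begin{equation}\label{eq:iota}
 \ov{\iota m}=(M\inl)(\eta\inr\cdot\, m).
\end{equation}
\end{thm}

The calculations in the proof are needed again for the converse, where final coalgebras are not yet available. We therefore carry them out in a setting that covers both uses.

A \emph{frame} consists of a monad morphism $p:N\to R$ between arbitrary monads and isomorphisms $\out:NX\to M_{RX}X$ such that
\begin{equation}\label{eq:frame}
 \ov\eta=\eta,\qquad \ov{k\kc f}=\ov k\kc\bigl((pk)^*\cdot\ov f\,\bigr).
\end{equation}
In particular, $\ov{(Nh)f}=(Mh)(Rh\cdot\ov f)$. The final coalgebras form a frame with $R=N$ and $p=\id$. In any frame we define $\iota$ by~\eqref{eq:iota}. For $f:X\to N(Y+X)$ and $r:X\to RY$ we define $\Phi(f,r):X\to NY$ by
\[
 \ov{\Phi(f,r)}=(r^\sharp\cdot\ov f)^\dagger=r^\sharp\cdot\ov f^{\,\dagger}.
\]

\begin{lem}\label{lem:phi}
The following hold in every frame.
\begin{enumerate}
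\item If $g=\Phi(f,r)$ and $pg=r$, then $g=[\eta,g]\kc f$.
\item $\Phi([(N\inl)k,\eta\inr]\kc f,\ pk\kc r)=k\kc\Phi(f,r)$.
\item If $fh=N(\id+h)f'$, then $\Phi(f',rh)=\Phi(f,r)h$.
\item If $r=r^\sharp r_1$, then $\Phi(\Phi(d,r_1),r)=\Phi(N[\id,\inr]\,d,r)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By~\eqref{eq:frame}, $\ov{[\eta,g]\kc f}=[\eta,\ov g]\kc(r^\sharp\cdot\ov f)$. This is $\ov g$ by the fixpoint law.

(2) Put $k'=[(N\inl)k,\eta\inr]$ and $r'=pk\kc r$. Then $r'^\sharp(pk')^*=(pk)^*r^\sharp$. Since $r'^\sharp R\inl=\id$, we also have $r'^\sharp\cdot\ov{k'}=[(M\inl)\ov k,\eta\inr]$. Therefore
\[
 r'^\sharp\cdot\ov{k'\kc f}=[(M\inl)\ov k,\eta\inr]\kc\bigl((pk)^*r^\sharp\cdot\ov f\,\bigr).
\]
By naturality, the iterate of this is $\ov k\kc((pk)^*\cdot\ov{\Phi(f,r)})=\ov{k\kc\Phi(f,r)}$.

(3) Since $r^\sharp R(\id+h)=(rh)^\sharp$, we have $(r^\sharp\cdot\ov f)h=M(\id+h)((rh)^\sharp\cdot\ov{f'})$. Apply uniformity.

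(4) The hypothesis gives $r^\sharp r_1^\sharp=[[\eta,r],r]^*=r^\sharp R[\id,\inr]$. By codiagonal,
\[
 \ov{\Phi(\Phi(d,r_1),r)}=(r^\sharp r_1^\sharp\cdot\ov d)^{\dagger\dagger}
 =\bigl(M[\id,\inr](r^\sharp R[\id,\inr]\cdot\ov d)\bigr)^\dagger
 =\bigl(r^\sharp\cdot\ov{N[\id,\inr]\,d}\,\bigr)^\dagger.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:iota}
In every frame, for $m:V\to M_ZX$, $k:X\to NY$ and $h:Z\to NY$,
\begin{equation}\label{eq:J}
 \ov{[k,h]\kc\iota m}=\ov k\kc(ph\cdot m).
\end{equation}
The maps $\iota$ form monad morphisms $M_Z\to N(-+Z)$, natural in $Z$. Moreover, $\Phi((N\pi)\iota m,r)=\iota m^\dagger$ for all $m:X\to M_Z(Y+X)$ and all $r$.
\end{lem}
\begin{proof}
Equation~\eqref{eq:J} follows by inserting~\eqref{eq:iota} into~\eqref{eq:frame}. Clearly $\iota\eta=\eta\inl$. The composition law in~\eqref{eq:model} is~\eqref{eq:J} for the copair $[\iota n,\eta\inr]$. Naturality along $g:Z\to Z'$ is~\eqref{eq:J} for $[\eta\inl,\eta\inr g]$. Finally, \eqref{eq:J} for the copair $\eta\pi$ gives
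\[
 r^\sharp\cdot\ov{(N\pi)\iota m}=M(\inl+\,\id)(\eta\inr\cdot\, m).
\]
By naturality, the iterate of this is $(M\inl)(\eta\inr\cdot\, m^\dagger)=\ov{\iota m^\dagger}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iter}]
We must show that $r=\Phi(f,r)$ has a unique solution. Put $Z=N(Y+X)$ and consider the coalgebra
\begin{equation}\label{eq:cf}
 c_f=[\eta,\ov f^{\,\dagger}]\kc\out\ :\ Z\to M_ZY.
\end{equation}
For $s:Z\to NY$ define $g_s:X\to NY$ by $\ov{g_s}=s\cdot\ov f^{\,\dagger}$. Then $s\cdot c_f=\ov{[\eta,g_s]}\kc(s\cdot\out)$. By~\eqref{eq:corec}, $s$ is a coalgebra morphism from $c_f$ iff $s=g_s^\sharp$. On the other hand, $r=\Phi(f,r)$ says that $r=g_s$ for $s=r^\sharp$. So the unique solution is $g_s$ for $s=\coit c_f$.

The fixpoint law is Lemma~\ref{lem:phi}(1). Naturality and uniformity follow from clauses (2) and (3) by uniqueness. For codiagonal, put $r_1=d^\dagger$ and $r=r_1^\dagger$. Then $r=r^\sharp r_1$, so clause (4) gives $r=\Phi(N[\id,\inr]\,d,r)$, and uniqueness applies again. Lemma~\ref{lem:iota} shows that $(N,\iota)$ is a model.
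\end{proof}

\section{A Universal Characterization and Its Converse}\label{sec:univ}

We now drop the assumption that final coalgebras exist and state our first main result.

\begin{thm}\label{thm:univ}
A parametrized complete Elgot monad $M$ has an initial model if and only if $\nu\gamma.\,M_\gamma X$ exists for every $X$. In that case:
\begin{enumerate}
\item The initial model is the model $(N,\iota)$ of Theorem~\ref{thm:iter}.
\item The morphism to a model $(R,\theta)$ is $\xi=(\theta\out)^\dagger$. It satisfies $\xi\coit c=(\theta c)^\dagger$ for every coalgebra $c$. In particular, $\coit c=(\iota c)^\dagger$.
\item No other iteration operator on the monad $N$ makes $(N,\iota)$ a model.
\end{enumerate}
\end{thm}

The idea is to construct $\xi$ without using finality. Call a family $\out:NX\to M_{NX}X$ an \emph{unfolding} of a model $(N,\iota)$ if it satisfies~\eqref{eq:dagger}, \eqref{eq:iota}, and~\eqref{eq:frame} with $p=\id$. It need not be invertible. We show that for a model with an unfolding, initiality and finality are equivalent, and then that an initial model has an unfolding.

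\begin{lem}\label{lem:xi}
Let $(N,\iota)$ be a model with an unfolding, and let $(R,\theta)$ be any model. Then $\xi=(\theta\out)^\dagger$ is a morphism of models. If $h:Z\to NX$ is a coalgebra morphism from $c$, then
\begin{equation}\label{eq:xih}
 \xi h=(\theta c)^\dagger.
\end{equation}
\end{lem}
\begin{proof}
We have $\theta\out h=\theta(h\cdot c)=R(\id+h)\theta c$, so uniformity gives~\eqref{eq:xih}. The fixpoint law gives
\begin{equation}\label{eq:xif}
 \xi f=[\eta,\xi]\kc\theta\ov f.
\end{equation}
Hence $\xi\eta=\eta$, and by~\eqref{eq:iota},
\[
 \xi\iota m=[\eta,\xi]\kc R(\inl+\,\eta\inr)\theta m=\theta m.
\]
For $g:X\to Y$, the map $Ng$ is a coalgebra morphism from $(Mg)\out$. Thus $\xi\,Ng=(R(g+\id)\theta\out)^\dagger=(Rg)\xi$, and $\xi$ is natural.

It remains to show that $\xi$ preserves iteration. Let $f:X\to Z$ with $Z=N(Y+X)$, and put $a=\theta\out:Z\to R((Y+X)+Z)$. We compute the $X$-component of the solution of the joint system $[af,a]$ in two ways, using the Beki\'c identity. Eliminating $Z$ first gives
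\[
 ([\eta,a^\dagger]\kc af)^\dagger=(a^\dagger f)^\dagger=(\xi f)^\dagger.
\]
Now eliminate $X$ first. By~\eqref{eq:model}, the equations for $X$ have the solution $((R\pi)\theta\ov f)^\dagger=\theta\ov f^{\,\dagger}$. Substituting it into the equations for $Z$ gives
\[
 [[\eta\inl,\theta\ov f^{\,\dagger}],\eta\inr]\kc\theta\out=\theta c_f,
\]
with $c_f$ as in~\eqref{eq:cf}. By~\eqref{eq:frame} and~\eqref{eq:dagger}, $s=(f^\dagger)^\sharp$ is a coalgebra morphism from $c_f$. So $(\theta c_f)^\dagger=\xi s$, and the $X$-component is
\[
 [\eta,\xi s]\kc\theta\ov f^{\,\dagger}
 =[\eta,\xi]\kc\theta(s\cdot\ov f^{\,\dagger})
 =[\eta,\xi]\kc\theta\ov{f^\dagger}=\xi f^\dagger,
\]
by~\eqref{eq:dagger} and~\eqref{eq:xif}.
\end{proof}

\begin{lem}\label{lem:equiv}
A model $(N,\iota)$ with an unfolding is initial iff all coalgebras $(NX,\out)$ are final.
\end{lem}
\begin{proof}
We show that both conditions are equivalent to $(\iota\out)^\dagger=\id$.

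By Lemma~\ref{lem:xi}, $(\iota\out)^\dagger$ is an endomorphism of the model, so it is the identity if the model is initial. Conversely, if it is the identity, then every morphism $\rho$ to a model $(R,\theta)$ satisfies $\rho=\rho(\iota\out)^\dagger=(\theta\out)^\dagger$.

Let $c:Z\to M_ZX$ and $r=(\iota c)^\dagger$. By~\eqref{eq:dagger} and~\eqref{eq:iota}, $\ov r=((M\inl)(r\cdot c))^\dagger=r\cdot c$. So $r$ is a coalgebra morphism from $c$, and finality forces $(\iota\out)^\dagger=\id$. Conversely, if this equation holds, then~\eqref{eq:xih} shows that every coalgebra morphism from $c$ equals $r$.
\end{proof}

\begin{lem}\label{lem:lambek}
Every initial model has an unfolding.
\end{lem}
\begin{proof}
Let $(R,\theta)$ be initial. Put $R'X=M_{RX}X$ and $p=[\eta,\id]^*\theta:R'X\to RX$. For $m:V\to M_ZX$, $h:Z\to RY$ and $n:X\to R'Y$, the laws~\eqref{eq:model} give
\begin{equation}\label{eq:P}
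 p\bigl(n\kc(h\cdot m)\bigr)=[pn,h]\kc\theta m.
\end{equation}
Equip $R'$ with the units of the monads $M_{RX}$ and the Kleisli composition $k\bullet f=k\kc((pk)^*\cdot f)$. Then $p\eta=\eta$, and~\eqref{eq:P} gives $p(k\bullet f)=[pk,(pk)^*]\kc\theta f=pk\kc pf$. The unit laws follow. Both bracketings of $l\bullet k\bullet f$ equal
\[
 l\kc((pl)^*\cdot k)\kc((pl)^*(pk)^*\cdot f).
\]
So $R'$ is a monad, and $p:R'\to R$ is a frame with $\out=\id$.

For $f:X\to R'(Y+X)$ put $r=(pf)^\dagger$ and $f^\ddagger=\Phi(f,r)$. We claim that $pf^\ddagger=r$. By~\eqref{eq:P}, \eqref{eq:model} and naturality,
\[
 pf^\ddagger=[\eta,r^\sharp]\kc((R\pi)\theta f)^\dagger=\bigl([\eta,(R\inl)r^\sharp]\kc\theta f\bigr)^\dagger.
\]
Let $d=[\eta(\inl+\,\id),R\inl]\kc\theta f:X\to R((Y+X)+X)$. Then $R[\id,\inr]\,d=pf$ and
\[
 [(R\inl)[\eta,r],\eta\inr]\kc d=[\eta,(R\inl)r^\sharp]\kc\theta f,
\]
so the claim follows from Lemma~\ref{lem:freeze}.

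Given the claim, each law of iteration for $\ddagger$ follows from the corresponding clause of Lemma~\ref{lem:phi} and the laws of $R$. (In clause (4), take $r_1=(pd)^\dagger$ and $r=r_1^\dagger$.) By Lemma~\ref{lem:iota}, $(R',\iota)$ is a model, and~\eqref{eq:P} gives $p\iota=\theta$. So $p$ is a morphism of models. Initiality yields a morphism of models $q:R\to R'$ with $pq=\id$. The equations saying that $q$ preserves units, composition, iteration and $\theta$ are then exactly those of an unfolding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
If the final coalgebras exist, then $(N,\iota)$ has an unfolding by Theorem~\ref{thm:iter}, and Lemmas~\ref{lem:xi} and~\ref{lem:equiv} give (1) and (2). The converse follows from Lemmas~\ref{lem:lambek} and~\ref{lem:equiv}.

For (3), let $\ddagger$ be another such operator. Then $\xi=(\iota\out)^\ddagger$ is a morphism $(N,\dagger)\to(N,\ddagger)$. The fixpoint law and~\eqref{eq:J} give $\ov\xi=\xi\cdot\out$. Hence $\xi=\id$, and the operators agree.
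\end{proof}

By Proposition~\ref{prop:special}, we recover Theorem~\ref{thm:old} together with its converse.

\begin{cor}\label{cor:converse}
A complete Elgot monad $T$ has a free extension by a functor $\Sigma$ iff $\nu\gamma.\,T(X+\Sigma\gamma)$ exists for every $X$.
\end{cor}

For instance, by Lambek's lemma and Cantor's theorem, the full powerset monad has no free extension by a unary operation.

We finish this section with strength. Let $\BC$ be distributive, with $\mathsf{dist}:W\times(X+Y)\cong W\times X+W\times Y$, and write $W\otimes f=\tau(\id_W\times f)$ for any strength $\tau$. Call $M$ \emph{strong} if it has a natural family $\tau:W\times M_ZX\to M_{W\times Z}(W\times X)$ satisfying the unit and associativity laws of a strength, as well as
\[
 W\otimes\eta=\eta,\quad W\otimes(n\kc m)=(W\otimes n)\kc(W\otimes m),\quad W\otimes m^\dagger=((M\mathsf{dist})(W\otimes m))^\dagger.
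\]
For constant $M$, this is the notion of strong complete Elgot monad in~\cite{GRSJ18}. A model is \emph{strong} if $R$ is strong and $\theta(W\otimes m)=(R\,\mathsf{dist})(W\otimes\theta m)$. Morphisms of strong models preserve $\tau$. For strong $T$ and $\Sigma$, the constructions in Proposition~\ref{prop:special} only compose strong transformations, so strong models are strong extensions.

\begin{prop}\label{prop:strong}
Theorems~\ref{thm:iter} and~\ref{thm:univ} also hold for strong $M$ and strong models.
\end{prop}
\begin{proof}
Call a frame strong if $N$, $R$ and $p$ are strong and
\begin{equation}\label{eq:str}
 \ov{W\otimes f}=\tau\cdot(W\otimes\ov f).
\end{equation}
In a strong frame, $\out$ maps both $\iota(W\otimes m)$ and $(N\mathsf{dist})(W\otimes\iota m)$ to $(M\inl)(\eta\inr\cdot\,(W\otimes m))$, so these are equal. Likewise,
\begin{equation}\label{eq:strphi}
 W\otimes\Phi(f,r)=\Phi((N\mathsf{dist})(W\otimes f),W\otimes r).
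\end{equation}
Indeed $(W\otimes r)^\sharp(R\,\mathsf{dist})\tau=W\otimes r^\sharp$, so $\out$ maps both sides to the iterate of $(M\mathsf{dist})((W\otimes r^\sharp)\cdot(W\otimes\ov f))$.

On the final coalgebras put $\tau=\coit(W\otimes\out)$, which gives~\eqref{eq:str} and $W\otimes\eta=\eta$. Naturality and the unit and associativity laws each equate two morphisms from the same coalgebra to a final one. Both $W\otimes k^*$ and $(W\otimes k)^*\tau$ solve $\ov s=\ov{W\otimes k}\kc(s\cdot(W\otimes\out))$, so they agree by~\eqref{eq:corec}. Thus the frame is strong. Iteration is compatible with $\tau$ by~\eqref{eq:strphi} and the uniqueness in Theorem~\ref{thm:iter}.

In Lemma~\ref{lem:lambek}, use~\eqref{eq:str} to define the strength of $R'$ as the composite of those of $M$ and $R$. Then $p$ is a composite of strong transformations, and the laws for $\eta$ and $\bullet$ follow from those of $M$ and $R$. Compatibility with $\ddagger$ is~\eqref{eq:strphi}. So $q$ is strong, and the resulting unfolding satisfies~\eqref{eq:str}.

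Finally, for any unfolding satisfying~\eqref{eq:str}, $\tau$ is a coalgebra morphism from $W\otimes\out$. Hence $\xi\tau=(\theta(W\otimes\out))^\dagger=W\otimes\xi$. So $\xi$ is strong, and Lemmas~\ref{lem:xi} and~\ref{lem:equiv} carry over.
\end{proof}

\section{Operations with Equations}\label{sec:eq}

From now on $\BC=\Set$, where strength is automatic. A monad is \emph{consistent} if its unit is injective. A functor $\Sigma$ has \emph{rank} $\lambda$, for an infinite regular cardinal $\lambda$, if every element of $\Sigma X$ comes from a subset of $X$ of size less than $\lambda$. It is \emph{finitary} if it has rank $\omega$. Ranked functors have final coalgebras~\cite{Bar93}.

A \emph{pointed functor} is a functor $\Sigma$ with a natural transformation $e:\mathrm{Id}\to\Sigma$. A set of operations and flat equations presents a ranked pointed functor: $\Sigma X$ consists of the variables and flat terms over $X$, modulo the instances of the equations. An \emph{extension of $T$ by a pointed functor} is an extension $(R,\sigma,\upsilon)$ with $\upsilon e=\eta$. Extensions by a plain functor $\Sigma_0$ correspond to the case $\Sigma=\mathrm{Id}+\Sigma_0$.

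\begin{prop}\label{prop:exists}
A ranked complete Elgot monad $T$ has a free extension $\fr T\Sigma$ by every ranked pointed functor $\Sigma$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:old}, each extension $R$ induces a morphism $\xi_R:T_\Sigma\to R$. Identify two elements of $T_\Sigma X$ if every $\xi_R$ does. Kleisli composition and iteration descend to the quotient, since every $\xi_R$ preserves them. The induced maps to the monads $R$ are jointly injective. So the quotient satisfies the monad laws, the laws of iteration and $\upsilon e=\eta$. It is initial by construction.
\end{proof}

This construction does not tell us what gets identified. We compare $\fr T\Sigma$ with the plain monad $T[\Sigma]$ whose algebras are $T$-algebras $A$ with a map $a:\Sigma A\to A$ satisfying $ae=\id$. Its elements are the well-founded terms over $T$ and $\Sigma$, modulo the equations of the two theories. For every extension $R$, the set $RX$ is such an algebra, which gives a canonical morphism $T[\Sigma]\to R$.

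\begin{defi}
An element $t\in\Sigma X$ is \emph{idempotent} if its image in $\Sigma1$ is the element picked by $e_1$. The idempotent elements form a subfunctor $\Sigma_1$, and the others form a subfunctor $\Sigma_0$. A \emph{selection} for $\Sigma$ is a natural transformation $\alpha:\Sigma_1\to\mathrm{Id}$.
\end{defi}

In terms of a presentation, a selection chooses one argument of each idempotent operation so that the equations between idempotent terms hold for the chosen projections. Our second main result is as follows.

\begin{thm}\label{thm:dich}
For a ranked pointed functor $\Sigma$ on $\Set$, the following are equivalent.
\begin{enumerate}
\item $\Sigma$ has a selection.
\item For every ranked complete Elgot monad $T$, the morphisms $T\to\fr T\Sigma$ and $T[\Sigma]\to\fr T\Sigma$ are injective.
\item For every consistent ranked complete Elgot monad $T$, the monad $\fr T\Sigma$ is consistent.
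\end{enumerate}
There is a single consistent $\omega$-continuous monad $D$ of rank $\omega_1$ such that, for finitary $\Sigma$, these conditions are also equivalent to
\begin{enumerate}[resume]
\item $\fr D\Sigma$ is consistent.
\end{enumerate}
\end{thm}

In this section we prove that (1) implies (2). Simply interpreting the idempotent operations as projections would identify too much. Instead, we let such an operation record itself, with all its arguments, and then continue with the selected argument. The record is erased whenever the equations make the operation trivial. For operations of this kind, Theorem~\ref{thm:univ} yields the free extension explicitly.

\begin{thm}\label{thm:nested}
Let $T$ be a ranked complete Elgot monad, and let $\Sigma_0$ and $B$ be ranked functors, where $B$ has a natural base point $*\in BZ$. Put $B^\circ Z=BZ\setminus\{*\}$. Then the free extension of $T$ by the pointed functor
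\[
 \Sigma'Z=\Sigma_0Z+BZ\times Z,\qquad e(z)=(*,z),
\]
is given by $\fr T{\Sigma'}X=\nu\gamma.\,\nu\delta.\,T(X+\Sigma_0\gamma+B^\circ\gamma\times\delta)$.
\end{thm}
\begin{proof}
Put $H_Z\delta=\Sigma_0Z+B^\circ Z\times\delta$ and $M_Z=T_{H_Z}$. By Theorem~\ref{thm:old}, a morphism $M_Z\to S$ of complete Elgot monads amounts to a morphism $T\to S$ and a family
\[
 \kappa:\Sigma_0Z+BZ\times X\to SX,\qquad \kappa(*,x)=\eta(x),
\]
natural in $X$. Every map $h:Z\to Z'$ acts on such data by precomposition with $\Sigma_0h+Bh\times\id$. By the Yoneda lemma, this makes $M$ a functor into $\CElg(\Set)$.

A model $R$ of $M$ therefore has two parts. The first is a family of morphisms $T\to R(-+Z)$, natural in $Z$. It amounts to its member $\sigma:T\to R$ at $Z=\emptyset$. The second is a family $\Sigma_0Z+BZ\times X\to R(X+Z)$, natural in $X$ and $Z$, that sends $(*,x)$ to $\eta\inl x$. It amounts to a natural transformation $\upsilon:\Sigma'\to R$ with $\upsilon e=\eta$. In one direction we put $X=Z$ and apply $R[\id,\id]$, and in the other we precompose $\upsilon_{X+Z}$ with $\Sigma_0\inr+B\inr\times\inl$. So the models of $M$ are the extensions of $T$ by $\Sigma'$.

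By Theorem~\ref{thm:univ}, it now suffices to show that $Z\mapsto M_ZX$ is ranked. Let $\lambda$ be an uncountable rank for $T$, $\Sigma_0$ and $B$, and let $m\in M_ZX$ with $Z\neq\emptyset$. Unfold $m$ repeatedly, choosing a support of size less than $\lambda$ for each element encountered. This gives a coalgebra $c:U\to T(X+H_ZU)$ with $|U|<\lambda$ such that $m$ is in the image of $\coit c$. There is a nonempty subset $i:Z_0\hookrightarrow Z$ of size less than $\lambda$ such that $c$ lifts to $c_0:U\to T(X+H_{Z_0}U)$. Here $i$ splits, so $Bi$ is injective and induces a transformation $H_{Z_0}\to H_Z$. Theorem~\ref{thm:univ}(2), applied to $T_{H_{Z_0}}$ and to $T_{H_Z}$, gives $M_i\coit c_0=(\iota c)^\dagger=\coit c$. Hence $m$ comes from $M_{Z_0}X$.
\end{proof}

For a pointed functor $\Sigma$, write $\Sigma^\circ Z$ for the complement of the image of $e_Z$. If $i:U\to Z$ is injective and $U\ne\emptyset$, then $\Sigma i$ restricts to an injection $\Sigma^\circ U\to\Sigma^\circ Z$. Indeed, $i$ has a retraction $r$, and $(\Sigma i)t=e(z)$ implies $t=e(rz)$.

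\begin{lem}\label{lem:free}
Let $N=\fr T{\Sigma'}$ be as in Theorem~\ref{thm:nested}. Then $NX$ is the free $T$-algebra on $X+\Sigma'^\circ NX$, with the generators inserted by $\eta$ and by the $\Sigma'$-algebra structure.
\end{lem}
\begin{proof}
Put $Z=NX$. The two final coalgebra structures give isomorphisms
\[
 Z\cong M_ZX\cong T(X+H_ZM_ZX)\cong T(X+\Sigma'^\circ Z).
\]
The $T$-algebra and $\Sigma'$-algebra structures of $Z$ are the canonical maps $TZ\to M_ZZ$ and $\Sigma'Z\to M_ZZ$, followed by $[\id,\id]\kc\iota:M_ZZ\to Z$. By~\eqref{eq:J}, composing this last map with $\out:Z\to M_ZX$ gives the $M_Z$-Kleisli lifting of $\out$. So $\out$ carries the two structures to the canonical $T$-algebra and $H_Z$-algebra structures of $T_{H_Z}X$. By the formulas in Theorem~\ref{thm:old}, these are the free $T$-algebra structure on $T(X+H_ZM_ZX)$ and the insertion $\eta\inr$. Similarly, the unit corresponds to $\eta\inl$.
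\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}, (1)$\Rightarrow$(2)]
Let $\alpha$ be a selection. Then $\alpha e=\id$, since $\mathrm{Id}$ has no other natural endomorphism. Let $BZ$ be the quotient of $\Sigma_1Z+\{*\}$ that identifies every $e(z)$ with $*$, and form $\Sigma'$ and $N=\fr T{\Sigma'}$ as above. Define $j:\Sigma\to\Sigma'$ as the identity on $\Sigma_0$ and by $j(t)=([t],\alpha t)$ on $\Sigma_1$. Then $j$ is natural, preserves $e$, and injects $\Sigma^\circ Z$ into $\Sigma'^\circ Z$. It makes $N$ an extension of $T$ by $\Sigma$.

The canonical morphisms into $N$ factor through $\fr T\Sigma$. So it suffices to show that $TX\to NX$ and $\varphi:F\to NX$ are injective, where $F=T[\Sigma]X$. Monads on $\Set$ preserve injections~\cite{ABLM12}. By Lemma~\ref{lem:free}, the first map is $T\inl$ up to isomorphism, hence injective.

Let $F_0$ be the image of $TX$ in $F$. It is nonempty, because it contains the solution of $z=z$, and $\varphi$ is injective on it. For an ordinal $i>0$, put $U_i=\bigcup_{k<i}F_k$, and let $F_i$ be the image of the $T$-algebra morphism $T(X+\Sigma^\circ U_i)\to F$. The $F_i$ form an increasing chain. Once $F_{i+1}=F_i$, this set is closed under all operations and so equals $F$.

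Suppose that $\varphi$ is injective on each $F_k$ with $k<i$, and hence on $U_i$. By Lemma~\ref{lem:free}, the composite
\[
 T(X+\Sigma^\circ U_i)\to F\xrightarrow{\varphi}NX\cong T(X+\Sigma'^\circ NX)
\]
is $T$ applied to the injection $\id+j\,\Sigma(\varphi|_{U_i})$. So $\varphi$ is injective on $F_i$. By induction, it is injective on $F$.
\end{proof}

\section{Collapsing Extensions and Coproducts}\label{sec:collapse}

We now show that a pointed functor without a selection trivializes some monad. First we reduce the existence of a selection to a question about a single set $K$. We then encode this question in a poset, and use Lemma~\ref{lem:freeze} to turn a negative answer into the equation $\bot=\top$.

For $t\in\Sigma X$ and $g:X\to K$, write $gt=(\Sigma g)t$. Call $E\subseteq\Sigma_1K$ \emph{invariant} if it is closed under all $g:K\to K$. A map $\beta:E\to K$ is \emph{equivariant} if $\beta(gt)=g(\beta t)$ for all such $g$ and all $t\in E$.

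\begin{lem}\label{lem:equivariant}
Suppose that $\Sigma$ has rank $\lambda\le|K|$, or that $\Sigma$ is finitary and $K=3=\{0,1,2\}$. If there is an equivariant map $\beta:\Sigma_1K\to K$, then $\Sigma$ has a selection.
\end{lem}
\begin{proof}
For $t\in\Sigma_1X$ define $\beta_t:K^X\to K$ by $\beta_t(g)=\beta(gt)$. We show that $\beta_t$ is evaluation at a point $\alpha t\in X$. This point is then unique, and $\alpha$ is natural since $\beta_{ht}(g)=\beta_t(gh)$. Note that $X\ne\emptyset$, since otherwise the value of $\beta_t$ would be fixed by all maps $K\to K$.

In the first case, $t=ht_0$ for some $h:K\to X$ and $t_0\in\Sigma_1K$. Then $\beta_t$ is evaluation at $h(\beta t_0)$.

In the second case we may assume that $X$ is finite. Call $Y\subseteq X$ \emph{large} if $\beta_t$ sends its characteristic function to $1$. By equivariance, $\beta_t(g)=k$ iff $g^{-1}(k)$ is large. So every partition of $X$ into three possibly empty parts has exactly one large part. A minimal large set is therefore nonempty and cannot be split into two nonempty parts. Hence it is a singleton $\{x\}$, and no set disjoint from it is large. Thus $\beta_t(g)=g(x)$.
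\end{proof}

For a nonempty set $K$, let $P_K$ be the poset with a least element $\bot$, a greatest element $\top$, and further distinct elements
\[
 l_i,\ l_i',\ a^i_k,\ b_{k,k'},\ u_g,\ u_g'\qquad(i\in\{1,2\},\ \ k,k'\in K,\ \ g:K\to K),
\]
whose order is generated by
\[
 l_i,\,l_i'<a^i_k,\qquad a^1_k,\,a^2_{k'}<b_{k,k'},\qquad b_{k,g(k)}<u_g,\,u_g'.
\]
It has the following two properties.
\begin{enumerate}[label=(P\arabic*)]
\item An element is above both $l_i$ and $l_i'$ iff it is above some $a^i_k$.
\item If $a^1_k,a^2_{k'}\le p\le u_g,u_g'$, then $p=b_{k,k'}$ and $k'=g(k)$.
\end{enumerate}

Let $\Mon_KX$ be the set of monotone maps $P_K^X\to P_K$. This is a consistent monad, whose Kleisli morphisms $X\to Y$ are the monotone maps $P_K^Y\to P_K^X$. Since $P_K$ has finite height, its powers are chain-complete, and we can define iteration by least fixed points. Fixpoint, naturality and codiagonal are the standard identities for least fixed points of monotone maps. Uniformity follows by induction on the transfinite approximants, because reindexing preserves $\bot$ and suprema of chains.

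For an infinite cardinal $\kappa$, the maps that depend on at most $\kappa$ arguments form a ranked submonad $\Mon_{K,\kappa}$. It is closed under iteration, since each variable of a system depends hereditarily on at most $\kappa$ others. Let $D$ be the submonad of $\Mon_{3,\omega}$ consisting of the $\omega$-continuous maps. Under the pointwise order, $D$ is an $\omega$-continuous monad in the sense of~\cite[Section 5]{GRSJ18}, and it is closed under least fixed points. As $P_3$ is finite, with $75$ elements, $D$ contains all monotone operations of finite arity.

\begin{thm}\label{thm:collapse}
Let $\Sigma$ be a pointed functor, and let $E\subseteq\Sigma_1K$ be an invariant set with no equivariant map to $K$. Let $T$ be a complete Elgot submonad of $\Mon_K$ containing all operations of arity at most $4\,|E\times K^K|$. Then every extension $R$ of $T$ by $\Sigma$ is trivial, that is, $RX\cong1$ for all $X$.
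\end{thm}

\begin{proof}
Note that $E\neq\emptyset$. We use the operations of $T$ and $\Sigma$ as operations of $R$, where all their identities remain valid. For $s\in R\{z\}$, let $\mu z.\,s\in R\emptyset$ be the chosen solution of $z=s$.

\smallskip\noindent\emph{A relation on terms.}
For $s,s'\in R\{z\}$ write $s\step s'$ if there is $d\in R\{z,z'\}$ with $s=d(z,z)$ and $s'=d(z,\top)$. This relation is preserved by operations of any arity, since we may apply an operation to the witnesses $d$. By Lemma~\ref{lem:freeze},
\begin{equation}\label{eq:good}
 s\step s'\ \text{ and }\ \mu z.\,s=\top\quad\text{imply}\quad\mu z.\,s'=\top.
\end{equation}

For $p\in P_K$, let $\hat p\in T\{z\}$ be the operation with value $\top$ at $z=\top$ and value $p$ elsewhere. If $p\le q$, then $\hat p\step\hat q$. A witness is the monotone operation $d(z,z')$ with value $\top$ if $z=\top$, value $q$ if $z\ne\top=z'$, and value $p$ otherwise. We shall go from $\hat\top$ to $\hat\bot$ in three steps.

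For $t\in E$ and $g:K\to K$, regard $t$ as a $K$-ary operation and put
\[
 w^i_t=t\bigl(\hat a^i_k\bigr)_{k\in K},\qquad v_{t,g}=t\bigl(\hat b_{k,g(k)}\bigr)_{k\in K}.
\]
We have $w^2_{gt}=t(\hat a^2_{g(k)})_{k\in K}$, and $t(\hat p)_{k\in K}=\hat p$ by idempotence. Applying $t$ to the generating inequalities of $P_K$, and to $b_{k,g(k)}\le\top$, gives
\begin{equation}\label{eq:steps}
 \hat l_i,\hat l_i'\step w^i_t,\qquad w^1_t,\,w^2_{gt}\step v_{t,g},\qquad v_{t,g}\step\hat u_g,\ \hat u_g',\ \hat\top.
\end{equation}

\smallskip\noindent\emph{Three test operations.}
The following operations take the value $\top$ if the stated condition holds and $\bot$ otherwise. The indices range over $i\in\{1,2\}$, $t\in E$ and $g\in K^K$.
\begin{itemize}
\item $A_1(x,x')$: for all $i,t$, we have $x^i_t\ge l_i$ and $x'^i_t\ge l_i'$.
\item $A_2(y,y')$: there are maps $\beta_1,\beta_2:E\to K$ such that for all $t,g$, we have $y_{t,g}\ge a^1_{\beta_1(t)}$ and $y'_{t,g}\ge a^2_{\beta_2(gt)}$.
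\item $A_3(y,y',y'')$: $A_2(y,y)=\top$, and for some $t,g$, we have $y'_{t,g}\not\le u_g$ or $y''_{t,g}\not\le u_g'$.
\end{itemize}
The conditions are upward closed, so these operations belong to $T$. They satisfy
\begin{align}
 A_1(x,x)&=A_2\bigl((x^1_t)_{t,g},\,(x^2_{gt})_{t,g}\bigr),\label{eq:id1}\\
 A_2(y,y)&=A_3(y,y,y).\label{eq:id2}
\end{align}
Identity~\eqref{eq:id1} follows from (P1). For~\eqref{eq:id2}, suppose that $\beta_1,\beta_2$ witness $A_2(y,y)=\top$, while $y_{t,g}\le u_g,u_g'$ for all $t,g$. By (P2), $\beta_2(gt)=g(\beta_1t)$ for all $t,g$. Taking $g=\id$ shows that $\beta_1=\beta_2$. So this map is equivariant, contrary to the hypothesis.

\smallskip\noindent\emph{The collapse.}
By~\eqref{eq:steps}, \eqref{eq:id1} and~\eqref{eq:id2}, we have in $R\{z\}$
\begin{align*}
 \hat\top=A_1\bigl((\hat l_i)_{i,t},(\hat l_i')_{i,t}\bigr)
 &\step A_1(w,w)=A_2\bigl((w^1_t)_{t,g},(w^2_{gt})_{t,g}\bigr)\\
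 &\step A_2(v,v)=A_3(v,v,v)\\
 &\step A_3\bigl((\hat\top)_{t,g},(\hat u_g)_{t,g},(\hat u_g')_{t,g}\bigr)=\hat\bot.
\end{align*}
The first and last equalities are identities of $T$. They hold because $\hat p(z)\ge p$ for all $z$, and $\hat u_g(z)\not\le u_g$ iff $z=\top$, and likewise for $u'_g$.

Since $\hat\top$ is constant, $\mu z.\,\hat\top=\top$. So~\eqref{eq:good} gives $\mu z.\,\hat\bot=\top$ in $R$. But $\mu z.\,\hat\bot=\bot$ in $T$, and $T\to R$ preserves iteration. Hence $\bot=\top$ in $R$.

Finally, let $c(x,y)$ be the monotone operation with value $y$ if $x=\top$ and $\bot$ otherwise. Every $s\in RX$ satisfies $s=c(\top,s)=c(\bot,s)=\bot$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}, remaining implications]
Clearly (2) implies (3), and (3) implies (4).

Suppose that $\Sigma$ has no selection. Choose $K$ at least as large as the rank of $\Sigma$. By Lemma~\ref{lem:equivariant}, $E=\Sigma_1K$ has no equivariant map to $K$. For sufficiently large $\kappa$, Theorem~\ref{thm:collapse} applies to $T=\Mon_{K,\kappa}$. So (3) fails.

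If $\Sigma$ is also finitary, take $K=3$. Again $\Sigma_13$ has no equivariant map to $3$. This set is the directed union of its finite invariant subsets. By compactness of $3^{\Sigma_13}$, one of them has no equivariant map to $3$. Theorem~\ref{thm:collapse} applies to this subset and $T=D$. So (4) fails.
\end{proof}

\begin{cor}\label{cor:coprod}
Let $S$ be a complete Elgot monad on $\Set$ with a binary operation satisfying~\eqref{eq:choice}, such as the full or countable powerset monad or the countable subdistribution monad. Then the coproduct of $D$ and $S$ in $\CElg(\Set)$ is the trivial monad.
\end{cor}
\begin{proof}
The finitary pointed functor presented by~\eqref{eq:choice} has no selection. The vertex of any cocone $D\to R\leftarrow S$ is an extension of $D$ by this pointed functor, and is therefore trivial.
\end{proof}

\section{Related Work}\label{sec:related}

Elgot monads were introduced by Ad\'amek, Milius and Velebil~\cite{AMV10}, building on iteration theories~\cite{BE93}. Our starting point is~\cite{GRSJ18}, and the formula for $\xi$ generalizes the one given there. Pir\'og and Gibbons~\cite{PG14} prove a corresponding universal property among completely iterative monads. Levy and Goncharov~\cite{LG19} prove one among guarded Elgot monads, a generalization that we do not pursue. Both results concern extensions by a plain functor.

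Final coalgebras of parametrized monads were studied by Uustalu~\cite{Uus03}. That they inherit Elgotness is due to Goncharov, Schr\"oder, Rauch and Pir\'og~\cite[Corollary 5.11]{GSRP19}, so that part of Theorem~\ref{thm:iter} is not new. We gave a direct proof because Theorem~\ref{thm:univ} needs equation~\eqref{eq:dagger} and Lemma~\ref{lem:phi}. Converses in the style of Corollary~\ref{cor:converse} are known for free completely iterative monads~\cite{Mil05} and for free complete Elgot \emph{algebras} of parametrized monads~\cite{GMR16}. Lemma~\ref{lem:lambek} follows the same pattern, which goes back to Lambek's lemma.

Conservativity of coproducts of plain monads on sets is proved by Ad\'amek, Bowler, Levy and Milius~\cite{ABLM12}. From them we take the device of treating the complement of the unit as a functor on injections. Corollary~\ref{cor:coprod} shows that their theorem fails for complete Elgot monads.

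Section~\ref{sec:collapse} draws on two earlier ideas. The use of~\eqref{eq:good} is modelled on an argument of Plotkin and Simpson showing that a Mal'cev operation is incompatible with fixed points; see Selinger~\cite{Sel03}. Monotone operations on a bounded poset are used by Gyenizse, Mar\'oti and Z\'adori~\cite{GMZ20}, in a setting without iteration. They show that for a finite bounded poset with a near-unanimity operation, adjoining finitely many linear identities that its monotone operations cannot satisfy yields an $n$-permutable variety. Our three-step chain is of this kind. The posets $P_K$ and the operations $A_i$ allow infinite arities and require no near-unanimity operation. Identities that projections cannot satisfy go back to Taylor~\cite{Tay77}, and the argument with three-part partitions in Lemma~\ref{lem:equivariant} to Galvin and Horn~\cite{GH70}.

\section{Conclusions and Future Work}\label{sec:concl}

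We have strengthened the free extension theorem for complete Elgot monads and found its limit for flat equations:
\begin{itemize}
\item The free complete Elgot monad on a parametrized complete Elgot monad exists exactly when the associated final coalgebras do, and is given by them (Theorem~\ref{thm:univ}).
\item A ranked pointed functor can be added conservatively to all ranked complete Elgot monads on sets exactly when it has a selection. For finitary functors, one test monad suffices (Theorem~\ref{thm:dich}).
\item The coproduct of two consistent complete Elgot monads can be trivial, even if both are $\omega$-continuous (Corollary~\ref{cor:coprod}).
\end{itemize}

Two questions remain open. First, we have a coalgebraic formula for $\fr T\Sigma$ only for the pointed functors of Theorem~\ref{thm:nested}. For other functors with a selection we prove existence and conservativity, but do not describe which infinite terms are identified.

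Second, we do not classify theories with nested equations. A selection for the underlying pointed functor of the theory's monad is still necessary, by Theorem~\ref{thm:dich}, but it is no longer sufficient. Consider the laws $d(x,x,u,v)=u$ and $d(x,a(x),u,v)=v$. They hold on $2\times\mathbb N$ if $a$ flips the bit and $d$ compares the bits of its first two arguments. On arguments with bit $0$, each term returns the number carried by one fixed variable, and this defines a selection. Yet any fixed point of $a$ forces $u=v$.

\end{document}
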